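\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Nonsep}{NonSep}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title[Surface homeomorphisms inside big mapping class groups]{On groups of surface homeomorphisms inside big mapping class groups}
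\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed orientable surface and $K\subset S$ a Cantor set. We study which countable groups of homeomorphisms of $S$ embed in the mapping class group of $S-K$.

We prove that such a group embeds if its non-trivial elements have totally disconnected fixed sets, and also if it is real-analytic or piecewise linear. No invariant Cantor set is needed. The embedding remembers the action on $S$ and, in genus at least two, it turns the action on the fine curve graph of $S$ into the action on the nonseparating curve graph of $S-K$.

We then construct a finitely generated group of homeomorphisms of the sphere that does not embed in the mapping class group of any orientable surface of finite genus.
\end{abstract}

\maketitle

\section{Introduction}

Much of the interest in mapping class groups of infinite-type surfaces originates in dynamics. A group of homeomorphisms of a closed surface $S$ that preserves a Cantor set $K$ maps to $\Mod(S-K)$. Calegari \cite{Cblog} proposed to combine maps of this kind with actions on hyperbolic graphs, in order to constrain group actions on surfaces.

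The second half of this programme has been very successful. Bavard \cite{Bavard} found a hyperbolic graph for the plane minus a Cantor set, and her construction was generalised in \cite{AFP}. Aramayona--Valdez \cite{AV} sorted the invariant subgraphs of the curve graph of $S-K$ and singled out the nonseparating curve graph $\Nonsep(S-K)$, which Rasmussen \cite{Rasmussen} proved to be hyperbolic. Bowden--Hensel--Webb \cite{BHW} then used his theorem to show that the {\em fine curve graph} $\Cc^\dagger(S)$, on which homeomorphisms of $S$ act directly, is hyperbolic too.

The first half is less satisfactory. Many actions, for instance all minimal ones, preserve no Cantor set. When there is one, the map to $\Mod(S-K)$ may have a large kernel. It is therefore unclear how much of surface dynamics big mapping class groups actually contain.

\subsection{Countable subgroups}
The closest earlier result is due to Calegari--Chen \cite[Theorem 5.1]{CC}: a countable group embeds in the mapping class group of the {\em plane} minus a Cantor set if and only if it acts faithfully on the circle, preserving orientation. Thus an isolated puncture leaves room for one-dimensional dynamics only. We will see that without it a large part of two-dimensional dynamics is present, but not all of it. Throughout, $\Homeo(S)$ denotes the group of orientation-preserving homeomorphisms of $S$.

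\subsubsection{Groups that embed} Our first result is:

\begin{theorem}\label{thm:embed}
Let $S$ be a closed orientable surface, $K\subset S$ a Cantor set, and $\Gamma<\Homeo(S)$ a countable subgroup. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Fix(\gamma)$ is totally disconnected (possibly empty), for every $\gamma\ne1$ in $\Gamma$;
\item[(b)] $\Gamma$ consists of real-analytic diffeomorphisms;
\item[(c)] $\Gamma$ consists of piecewise linear homeomorphisms.
\end{enumerate}
Then there is an injective homomorphism $\rho:\Gamma\to\Mod(S-K)$. Moreover:
\begin{enumerate}
\item There is a continuous $\Gamma$-equivariant surjection $\Ends(S-K)\to S$.
\item If $S$ has genus at least two, there are vertices $\alpha\in\Cc^\dagger(S)$ and $\bar\alpha\in\Nonsep(S-K)$ such that, for every $\gamma\in\Gamma$,
\[\big|\,d_{\Cc^\dagger(S)}(\alpha,\gamma\alpha)-d_{\Nonsep(S-K)}(\bar\alpha,\rho(\gamma)\bar\alpha)\,\big|\le 2.\]
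\end{enumerate}
\end{theorem}

In particular, $\gamma$ and $\rho(\gamma)$ have the same translation length. We stress that no regularity is assumed in case (a). The main point there is a transversality theorem for homeomorphisms: we find curves that meet {\em all} of their $\Gamma$-translates in finite sets; see Proposition \ref{prop:arr}. The Cantor set then appears by puncturing every complementary region of every finite union of these curves. The device of puncturing complementary regions is borrowed from \cite{BHW}, where it is applied to finitely many curves at a time.

As special cases, we obtain:

\begin{corollary}\label{cor:examples}
The mapping class group of the sphere minus a Cantor set contains:
\begin{enumerate}
\item every countable subgroup of ${\rm SL}_3(\R)$ or of ${\rm PSL}_2(\mathbb{C})$;
\item every countable group that acts freely on the plane, preserving orientation;
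\item every countable torsion subgroup of $\Homeo(\Sp^2)$;
\item every torsion-free hyperbolic group whose boundary is a $2$-sphere on which it preserves orientation.
\end{enumerate}
\end{corollary}

By part (1), this group contains ${\rm SL}_3(\Z)$. By contrast, ${\rm SL}_3(\Z)$ has finite image in the mapping class group of any finite-type surface \cite{FaMa,KM}, and in that of the plane minus a Cantor set \cite{Witte,CC}.

\subsubsection{Groups that do not embed}
Theorem \ref{thm:embed} and the result of Calegari--Chen suggest that every countable subgroup of $\Homeo(S)$ might embed in $\Mod(S-K)$. This is false, even if we allow an arbitrary embedding and an arbitrary target surface of finite genus:

\begin{theorem}\label{thm:noembed}
There is a finitely generated subgroup of $\Homeo(\Sp^2)$ that does not embed in $\Mod(M)$, for any connected orientable surface $M$ of finite genus.
\end{theorem}

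The restriction on the genus is necessary, as every countable group embeds in the mapping class group of some surface of infinite genus \cite{APV}.

The obstruction is easy to describe. A homeomorphism of an annulus may turn alternately left and right on infinitely many concentric circles. A mapping class cannot do this, because a curve meets its image only finitely many times. The work consists in showing that an abstract embedding is forced to reproduce the circles, their order, and their rotation numbers. To locate points we use centralisers of commuting elements of finite order, an idea that appears in \cite{CM,CS,CH}.

\begin{remark}
These results fall short of an algebraic characterisation like that of \cite{CC}. Also, the proof of Theorem \ref{thm:noembed} relies on torsion and on homeomorphisms that are not differentiable. It does not settle the case of $C^\infty$ diffeomorphisms, or that of homeomorphisms of surfaces of positive genus; see the questions at the end of Section \ref{sec:noembed}.
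\end{remark}

The paper is organised as follows. Sections \ref{sec:surfaces} and \ref{sec:curves} collect the facts we use about surfaces of finite genus, graphs of curves and rotation numbers. In Section \ref{sec:arr} we construct invariant families of curves. In Section \ref{sec:embed} we prove Theorem \ref{thm:embed} and derive its consequences. Theorem \ref{thm:noembed} is proved in Section \ref{sec:noembed}.

\section{Surfaces of finite genus}\label{sec:surfaces}

Surfaces are connected and oriented, and have no boundary unless we say otherwise. We write $\Mod(M)$ for the group of isotopy classes of orientation-preserving homeomorphisms of $M$.

We will freely use some classical planar topology; see \cite{Moise}. A finite graph in a surface can be made polygonal by a homeomorphism of the surface, and so it has regular neighbourhoods. A closed, totally disconnected set does not disconnect any connected open subset of a surface.

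\subsection{Ends} By Richards \cite{Richards}, a surface $M$ of finite genus is determined by its genus and its space of ends. It has the form $S-E$, where $S$ is closed and $E\cong\Ends(M)$ is closed and totally disconnected. Homeomorphisms and isotopies of $M$ extend to $S$, so $\Mod(M)$ acts on $E$. For a finite set $F\subset E$, the stabiliser of $F$ in $\Mod(M)$ maps to $\Mod(S-F)$.

\subsection{Finite subgroups} We need Nielsen realisation in infinite type:

\begin{theorem}[\cite{ACCL}]\label{thm:nielsen}
If $M$ has infinite type, every finite subgroup of $\Mod(M)$ lifts to a finite subgroup of $\Homeo(M)$.
\end{theorem}

If $M=S-E$, this finite group acts faithfully on $S$. Recall that a finite subgroup of $\Homeo(S)$ preserves a conformal structure. In particular, its order is bounded in terms of $S$ if the genus is at least two, it is solvable if $S$ is a torus, and it is conjugate into ${\rm SO}(3)$ if $S=\Sp^2$.

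\subsection{The circle at infinity} Give a surface $M$ of infinite type a complete hyperbolic metric whose limit set is the whole circle. Every lift to $\mathbb H^2$ of a homeomorphism of $M$ extends to the circle at infinity, and a homeomorphism is isotopic to the identity if and only if one of its lifts extends to the identity \cite{CaCo}. The extensions form a group $\widehat{\Mod}(M)$ of orientation-preserving homeomorphisms of the circle, and there is an exact sequence
\begin{equation}\label{eq:circle}
1\to\pi_1(M)\to\widehat{\Mod}(M)\to\Mod(M)\to1.
\end{equation}

\section{Curves, graphs, and rotation numbers}\label{sec:curves}

\subsection{Graphs of curves} The {\em curve graph} $\Cc(M)$ has a vertex for each isotopy class of essential, non-peripheral simple closed curves, and edges record disjointness. The nonseparating curves span the subgraph $\Nonsep(M)$. We denote the geometric intersection number by $i(\cdot,\cdot)$.

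\begin{theorem}[\cite{HMV,BDR}]\label{thm:ivanov}
If $M$ has infinite type, every automorphism of $\Cc(M)$ is induced by a unique isotopy class of homeomorphisms of $M$, possibly reversing orientation.
\end{theorem}

Let $S$ be closed, of genus at least two. The vertices of $\Cc^\dagger(S)$ are the essential Jordan curves in $S$ themselves, and edges again record disjointness. The next statement is Lemma 3.4 of \cite{BHW}, combined with Remark 3.2 and the proof of Theorem 3.3 there.

\begin{lemma}[\cite{BHW}]\label{lem:bhw}
Let $P\subset S$ be finite, and let $\alpha,\beta\subset S-P$ be transverse nonseparating curves such that every component of $S-(\alpha\cup\beta)$ meets $P$. Then $d_{\Cc^\dagger(S)}(\alpha,\beta)=d_{\Nonsep(S-P)}(\alpha,\beta)$.
\end{lemma}

\subsection{Reduction systems} We will also use the structure of abelian subgroups in finite type:

\begin{theorem}[\cite{BLM,Ivanov}]\label{thm:blm}
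Let $\Sigma$ have finite type and negative Euler characteristic, and let $A<\Mod(\Sigma)$ be abelian. There are a multicurve $\sigma$, invariant under the normaliser of $A$, and a finite-index subgroup $A_0<A$ with the following property: $A_0$ preserves each component of $\Sigma-\sigma$, and has cyclic image in the mapping class group of that component.
\end{theorem}

Here the boundary curves of a component are regarded as punctures.

\subsection{Rotation numbers}\label{sec:rot} Fix two points $p_\pm\in\Sp^2$, and let $T$ generate the deck group of the universal cover of the annulus $\Sp^2-\{p_\pm\}$. Suppose $h\in\Homeo(\Sp^2)$ fixes both $p_+$ and $p_-$, and let $\tilde h$ be a lift. If $x$ is a periodic point in the annulus and $\tilde h^q(\tilde x)=T^m(\tilde x)$, we set $\rot(\tilde h,x)=m/q$. For two periodic points, the difference
\[R_h(x,y)=\rot(\tilde h,x)-\rot(\tilde h,y)\]
does not depend on the lift. If $h$ preserves a closed, totally disconnected set $E$ containing $p_\pm,x,y$, then $R_h(x,y)$ depends only on the class of $h$ in $\Mod(\Sp^2-E)$. Clearly
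\[R_h(x,y)+R_h(y,z)=R_h(x,z),\qquad R_{h^q}(x,y)=q\,R_h(x,y).\]
On the group of mapping classes that fix each of $p_\pm,x,y$, the map $h\mapsto R_h(x,y)$ is a homomorphism to $\Z$. Passing to powers, we see that it is a homomorphism to $\Q$ on any abelian group whose elements fix $p_\pm$ and have $x,y$ as periodic points.

\section{Invariant arrangements}\label{sec:arr}

Let $S$ be a closed surface, equipped with a Riemannian metric.

\begin{definition}[Arrangement]
An {\em arrangement} is a countable collection $\Ac$ of Jordan curves in $S$ such that:
\begin{enumerate}
\item the union of finitely many elements of $\Ac$ is a finite graph;
\item every point of $S$ is interior to closed disks of arbitrarily small diameter whose boundaries belong to $\Ac$.
\end{enumerate}
\end{definition}

The purpose of this section is to prove:

\begin{proposition}\label{prop:arr}
Under any of the hypotheses of Theorem \ref{thm:embed}, the group $\Gamma$ preserves an arrangement.
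\end{proposition}

Cases (b) and (c) are immediate. In case (b), take the $\Gamma$-translates of countably many small round circles in analytic charts. Two such translates are closed analytic curves, so they coincide or meet in a finite set. In case (c), use polygons instead. For the rest of the section we assume (a).

\subsection{Necklaces} Our curves will be decreasing intersections of sets of the following kind.

\begin{definition}[Necklace]
A {\em necklace} is a union of at least three closed disks, called {\em beads}, which are cyclically ordered so that consecutive beads meet in a single point, a {\em joint}, and other pairs of beads are disjoint. The joints are required to be distinct. A {\em thread} is a Jordan curve that crosses each bead once from joint to joint, through its interior.
\end{definition}

Let $c$ be a thread of a necklace $L$, and $Q\subset c$ a finite set containing the joints. In an annular neighbourhood $c\times(-1,1)$ of $c$, consider the set $\{(s,t):|t|\le h(s)\}$, where $h\ge0$ is continuous and vanishes exactly on $Q$. This is a necklace with set of joints $Q$. Taking $h$ small, we can arrange that each new bead lies in a bead of $L$, and also that, apart from its two joints, it lies in any prescribed neighbourhood of the corresponding open arc of $c-Q$. We call this operation {\em thickening} $c$, and we say that a necklace obtained from $L$ by repeated thickenings {\em refines} $L$.

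We will handle finitely many necklaces $L_1,\dots,L_m$ at a time. They may overlap in an arbitrary way. Call a triple $(\gamma,i,j)$, with $\gamma\in\Gamma$, {\em non-trivial} unless $\gamma=1$ and $i=j$.

\begin{definition}[Generic system]
The system $L_1,\dots,L_m$ is {\em generic} if:
\begin{enumerate}
\item[(G1)] every joint has trivial stabiliser in $\Gamma$;
\item[(G2)] if $(\gamma,i,j)$ is non-trivial and $q$ is a joint of both $\gamma L_i$ and $L_j$, then $q$ is an isolated point of $\gamma L_i\cap L_j$.
\end{enumerate}
\end{definition}

Say that a point is {\em fresh} if it has trivial stabiliser and its orbit contains no joint chosen so far. By (a) and Baire's theorem, fresh points are dense. Observe that refining does not spoil (G2) for pairs of old joints, since necklaces only shrink.

\begin{lemma}\label{lem:small}
Given $\varepsilon>0$ and $\gamma\ne1$, a generic system has a generic refinement in which every bead $B$ has diameter less than $\varepsilon$ and satisfies $\gamma B\cap B=\emptyset$.
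\end{lemma}

\begin{proof}
The set $\Fix(\gamma)$ misses the joints and does not disconnect the interior of any bead. Hence each necklace has a thread that avoids it. On a compact neighbourhood of these threads, $\gamma$ moves every point by at least some $\eta>0$. Cut the threads into very short arcs. Using homeomorphisms with tiny supports, perturb the threads so that the new cutting points, taken one after another, are fresh. Now thicken, so that the beads lie in the compact neighbourhood and have diameter less than $\min(\varepsilon,\eta)$. The orbit of a new joint contains no other joint, so the system is still generic.
\end{proof}

If $\Gamma$ is trivial the same argument gives small beads. The next lemma is the heart of the construction.

\begin{lemma}\label{lem:finite}
Given a non-trivial triple $(\gamma,i,j)$, a generic system has a generic refinement in which $\gamma L_i\cap L_j$ is finite.
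\end{lemma}

\begin{proof}
If $i=j$ we first apply Lemma \ref{lem:small}, so that no bead meets its own image under $\gamma$. Now list all pairs $(B,B')$, where $B$ is a bead of $L_i$ and $B'$ is a bead of $L_j$, omitting those with $i=j$ and $B=B'$. We keep this list fixed while refining, and treat its entries in turn. For a given pair, let $\ell$ and $\ell'$ be the chains of beads of the current necklaces $L_i$ and $L_j$ that lie in $B$ and $B'$, respectively. It suffices to make $\gamma\ell\cap\ell'$ finite. The chains $\ell$ and $\ell'$ can be modified independently, since they belong to different necklaces or to different beads of the same one.

Let $C$ be the set of common joints of $\gamma\ell$ and $\ell'$. Choose an arc $a'$ threading $\ell'$ that avoids the joints of $\gamma\ell$ not in $C$.

Next we choose an arc $a$ threading $\gamma\ell$. Consider a bead of $\gamma\ell$ and one of its joints $u$. Near $u$, this bead contains no point of $a'$ other than possibly $u$: if $u\in C$ this follows from (G2), and otherwise $u\notin a'$. So we can enter the interior of the bead from each of its two joints along a short arc whose interior misses $a'$. We join these short arcs inside the bead by a path that avoids the joints of $\ell'$ and meets $a'$ finitely many times, and we extract a simple arc from the result. Doing this in every bead gives $a$. Then
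\[a\cap a'=C\cup\{q_1,\dots,q_s\},\]
where each $q_k$ is interior both to a bead of $\gamma\ell$ and to a bead of $\ell'$. Apply to both $a$ and $a'$ a homeomorphism supported in a tiny disk around $q_k$, for each $k$ in turn. In this way we may assume that each $q_k$ is fresh, and that they lie in different orbits.

Declare each $q_k$ to be a new joint on $a'$, and each $\gamma^{-1}q_k$ a new joint on $\gamma^{-1}a$. Every point of $a\cap a'$ is now a joint on both $a$ and $a'$. So, once the joints are removed from $a$ and $a'$, neither of the remaining sets meets the closure of the other. These sets therefore have disjoint open neighbourhoods $W$ and $W'$. Thicken $\gamma^{-1}a$ within $\gamma^{-1}W$, and $a'$ within $W'$. The new chains $\gamma\ell$ and $\ell'$ can meet only at joints, so their intersection is finite.

It remains to check (G2) for the new joints. The only joints in the orbit of $q_k$ are $\gamma^{-1}q_k$, in $L_i$, and $q_k$, in $L_j$. As the stabiliser of $q_k$ is trivial, the only triples to consider are $(\gamma,i,j)$ and $(\gamma^{-1},j,i)$, which impose the same condition. Near $q_k$ the necklaces $\gamma L_i$ and $L_j$ coincide with $\gamma\ell$ and $\ell'$. Thus $q_k$ is isolated in their intersection, as required.
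\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arr}]
Enumerate the annuli between concentric balls of radii $\varepsilon$ and $2\varepsilon$, where $\varepsilon$ is small and rational and the centre ranges over a countable dense set. We build generic systems by induction. At step $m$ we do three things. First, we add a necklace $L_m$ by thickening an essential curve of the $m$-th annulus, inside that annulus, with fresh joints. Second, we make all beads smaller than $1/m$. Third, we apply Lemma \ref{lem:finite} to every non-trivial triple $(\gamma,i,j)$ with $i,j\le m$ and $\gamma$ among the first $m$ elements of $\Gamma$.

Fix $i$, and parametrise threads of the successive versions of $L_i$ by the circle. We do so in such a way that joints keep their parameters, and the parameter intervals between consecutive joints have lengths tending to $0$. These parametrisations converge uniformly. The limit is injective, since two distinct parameters eventually correspond to disjoint beads. Its image $c_i$ is thus a Jordan curve contained in every version of $L_i$. It is essential in the $i$-th annulus, since it is homotopic, bead by bead, to the first thread.

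By construction, $\gamma c_i\cap c_j$ is finite for every non-trivial triple. Therefore $\{\gamma c_i\}$ is a $\Gamma$-invariant arrangement.
\end{proof}

\section{Blowing up an arrangement}\label{sec:embed}

In this section $\Gamma<\Homeo(S)$ is any countable group that preserves an arrangement $\Ac$. By a {\em face} of a graph $G\subset S$ we mean a component of $S-G$.

\begin{lemma}\label{lem:graphs}
There are finite unions $G_1\subset G_2\subset\cdots$ of elements of $\Ac$ such that:
\begin{enumerate}
\item every element of $\Ac$ lies in some $G_n$;
\item $G_n$ is connected, and its faces are disks of diameter less than $1/n$;
\item every face of $G_n$ contains at least two faces of $G_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose we are given finitely many elements of $\Ac$. Cover $S$ by the interiors of finitely many very small disks bounded by elements of $\Ac$, none contained in another. If two of these disks overlap then their boundaries meet, so the union of the boundaries is connected. Each face of this union lies in one of the disks. If the disks are smaller than the given curves, then each given curve meets the union, and adding these curves produces a connected graph. Its faces lie in small disks whose boundaries are in the graph, so they are disks too. This gives (1) and (2) by induction. Part (3) holds provided the faces of $G_{n+1}$ have smaller diameter than all faces of $G_n$.
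\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem \ref{thm:embed}]
By Proposition \ref{prop:arr} we have an invariant arrangement, and hence graphs $G_n$ as above. Let $N_n$ be a closed regular neighbourhood of $G_n$. Making it thinner gives an orientation-preserving embedding of $N_n$ into the interior of $N_{n+1}$ which is the identity on $G_n$. Let $M$ be the direct limit of these embeddings.

The components of $M-N_n$ are planar, and they correspond to the faces of $G_n$. Thus $M$ has the same genus as $S$, and its ends are the nested sequences of faces $U_1\supset U_2\supset\cdots$. By Lemma \ref{lem:graphs}(3), these form a Cantor set. Hence we may identify $M$ with $S-K$.

Since $N_n$ deformation retracts to $G_n$, the set of free homotopy classes of loops in $M$ is the direct limit of the corresponding sets for the graphs $G_n$. Each $\gamma\in\Gamma$ embeds $G_n$ in some $G_m$, so $\Gamma$ acts on this set. Furthermore, $\gamma$ takes a thin regular neighbourhood of $G_n$ into $N_m$. This gives an orientation-preserving embedding
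\[e_{\gamma,n}:N_n\to M,\]
which agrees with $\gamma$ on $G_n$, and therefore induces the action of $\gamma$ on loops in $N_n$. Any two curves on $M$ lie in some $N_n$. It follows that $\gamma$ takes simple curves to simple curves and disjoint pairs to disjoint pairs, and so does $\gamma^{-1}$. Thus $\Gamma$ acts on $\Cc(M)$. By Theorem \ref{thm:ivanov}, this action comes from a homomorphism $\rho$ to the extended mapping class group of $M$.

To see that $\rho(\gamma)$ preserves orientation, take curves $a,b\subset N_n$ with $i(a,b)>0$, and write $D_a$ for the Dehn twist about $a$. Since $e_{\gamma,n}$ preserves orientation, $\gamma$ sends $D_a(b)$ to $D_{\gamma a}(\gamma b)$. An orientation-reversing class would send it to the different curve $D_{\gamma a}^{-1}(\gamma b)$.

To see that $\rho$ is injective, let $\gamma\neq1$ and choose a small $c\in\Ac$ with $\gamma c\cap c=\emptyset$. Then $c$ and $\gamma c$ are disjoint cycles in $G_m$ for all large $m$. They are therefore distinct essential curves on $M$.

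\medskip

We now prove part (1). Send the end $U_1\supset U_2\supset\cdots$ to the unique point of $\bigcap_n\overline{U_n}$. This map is continuous, and its image is compact and dense, so it is onto. Let $U$ be a face of $G_n$, with $n$ large. The class $\rho(\gamma)$ acts on the boundary curves of $N_n$ as $e_{\gamma,n}$ does. Hence it takes the component of $M-N_n$ corresponding to $U$ to the component of $M-e_{\gamma,n}(N_n)$ corresponding to $\gamma U$. In other words, it takes ends whose faces are eventually in $U$ to ends whose faces are eventually in $\gamma U$. Letting $n\to\infty$ gives equivariance.

\medskip

Finally, we prove part (2). As the faces of $G_1$ are disks, $G_1$ contains a nonseparating Jordan curve $\alpha$. Let $\bar\alpha$ be its class in $M$. Put $\beta=\gamma\alpha$, and assume that $\beta\ne\alpha$. Take any $n$ with $\beta\subset G_n$, and let $P_n$ consist of one point in each component of $S-N_n$.

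The set $\alpha\cap\beta$ is a finite union of points and arcs. Near each of them, perturb $\beta$ so that it crosses $\alpha$ once if it changes sides there, and misses $\alpha$ otherwise. The resulting curve $\beta'\subset N_n$ lies in a thin annulus around $\beta$, so $d_{\Cc^\dagger(S)}(\beta,\beta')\le2$. The perturbation creates no new complementary regions, so every component of $S-(\alpha\cup\beta')$ meets $P_n$. By Lemma \ref{lem:bhw},
\[d_{\Nonsep(N_n)}(\alpha,\beta)=d_{\Nonsep(S-P_n)}(\alpha,\beta')=d_{\Cc^\dagger(S)}(\alpha,\beta').\]
Thus the left-hand side is within $2$ of $d_{\Cc^\dagger(S)}(\alpha,\beta)$, for all large $n$. Since $\Nonsep(M)$ is the increasing union of the graphs $\Nonsep(N_n)$, the result follows.
\end{proof}

\subsection{Consequences}
It remains to check the examples listed in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The group ${\rm SL}_3(\R)$ acts faithfully and analytically on the sphere of rays in $\R^3$, and so does ${\rm PSL}_2(\mathbb{C})$ on the Riemann sphere. Hence part (1) follows from case (b) of Theorem \ref{thm:embed}. In the other parts the group acts on $\Sp^2$, and every non-trivial element has at most two fixed points. In part (2) the only fixed point is the point at infinity. In part (3) the element is conjugate to a rotation, and in part (4) it has north-south dynamics. So case (a) applies.
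\end{proof}

\section{A group that does not embed}\label{sec:noembed}

In this section we prove Theorem \ref{thm:noembed}. We begin with three lemmas. The first two will allow us to find ends of $M$ using only algebra. We write $[u,v]=uvu^{-1}v^{-1}$.

\begin{lemma}\label{lem:central}
Let $b\in\Homeo(\Sp^2)$ have order six. Every homeomorphism supported in a closed disk that misses $\Fix(b)$ is a product of homeomorphisms, each of which commutes with $b^2$ or with $b^3$.
\end{lemma}

\begin{proof}
Every point outside $\Fix(b)$ lies in an open disk $D$ whose six translates under $\langle b\rangle$ are disjoint. The group of compactly supported homeomorphisms of an open disk is perfect, and it is generated by elements supported in the members of any given open cover \cite{Anderson,Fisher}. So it suffices to treat a commutator $[u,v]$, with $u,v$ compactly supported in such a disk $D$. The element $u'=u\cdot b^3ub^{-3}$ commutes with $b^3$, and $v'=v\cdot b^2vb^{-2}\cdot b^4vb^{-4}$ commutes with $b^2$. Their supports overlap only in $D$, so $[u',v']=[u,v]$.
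\end{proof}

\begin{lemma}\label{lem:poles}
Let $M$ be a planar surface of infinite type, and let $u\in\Mod(M)$ have order two. Suppose that $u=[x^2,y^2]$, where $x,y\in\Mod(M)$ commute with $u$. Then $u$ fixes exactly two ends of $M$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:nielsen}, we may represent $u$ by an involution of $\Sp^2$ preserving $M$. It has exactly two fixed points. Suppose that one of them lies in $M$.

Consider the elements of order two in $\widehat{\Mod}(M)$ that project to $u$; see \eqref{eq:circle}. These come from the lifts of our involution that have order two, and each such lift fixes exactly one point of $\mathbb H^2$. Hence their $\pi_1(M)$-conjugacy classes correspond to the fixed points in $M$, and there are one or two classes. Let $\tilde u$ be one of these elements. Its centraliser in $\pi_1(M)$ is trivial, since it must fix the fixed point of the lift.

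The classes $x$ and $y$ permute the conjugacy classes above. So $x^2$ and $y^2$ have preimages $\tilde x,\tilde y$ that commute with $\tilde u$. Then $[\tilde x,\tilde y]\tilde u^{-1}$ lies in $\pi_1(M)$ and commutes with $\tilde u$, whence $[\tilde x,\tilde y]=\tilde u$. The group $\langle\tilde x,\tilde y\rangle$ is therefore nilpotent, and preserves a probability measure on the circle. It follows that Poincar\'e's rotation number is a homomorphism on this group, and so vanishes on $\tilde u$. But an orientation-preserving involution of the circle has rotation number $1/2$, a contradiction.
\end{proof}

The third lemma says that oscillating rotation numbers force intersections.

\begin{lemma}\label{lem:cross}
Let $F\subset\Sp^2$ be finite, and suppose $f\in\Mod(\Sp^2-F)$ fixes three points $p_+,p_-,z\in F$. Let $\sigma$ be a multicurve whose components are $f$-invariant and separate $p_+$ from $p_-$. Let $Y_1,\dots,Y_L$ be annuli with disjoint interiors, bounded by curves of $\sigma$, and let $c$ be a curve in $\Sp^2-F$. Assume that, for every $l$:
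\begin{enumerate}
\item $Y_l$ contains points $y,y'\in F$ with $R_f(y,z)>0>R_f(y',z)$;
\item each component of $\Sp^2-Y_l$ contains two points of $F$ that are separated by $c$.
\end{enumerate}
Then $i(c,f(c))\ge L$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is the union of the boundaries of the $Y_l$. Put $\sigma$, $c$ and a representative $c'$ of $f(c)$ pairwise in minimal position, with no triple points. By \cite[Lemma 2.9]{FM}, we may represent $f$ by a homeomorphism that preserves $\sigma$ and takes $c$ to $c'$. Choose the lift $\tilde f$ with $\rot(\tilde f,z)=0$.

By (2), the curve $c$ meets both components of $\Sp^2-Y_l$. So it contains an arc $\alpha\subset Y_l$ that joins the two boundary curves. Suppose that $f(\alpha)\cap\alpha=\emptyset$, and let $\tilde\alpha$ be a lift of $\alpha$ to the strip covering $Y_l$. Then $\tilde f(\tilde\alpha)$ lies between $T^m\tilde\alpha$ and $T^{m+1}\tilde\alpha$, for some integer $m$. By induction, $\tilde f^q(\tilde\alpha)$ lies between $T^{qm}\tilde\alpha$ and $T^{q(m+1)}\tilde\alpha$. Hence every periodic point in $Y_l$ has rotation number in $[m,m+1]$, which contradicts (1). Therefore $c$ meets $c'$ in the interior of each $Y_l$.
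\end{proof}

\subsection{The group}
Regard $\Sp^2$ as the two-point compactification of the cylinder $(\R/\Z)\times\R$, with coordinates $(\theta,r)$. A continuous function $\varphi:\R\to\R$ defines a {\em twist}
\[\tau_\varphi(\theta,r)=(\theta+\varphi(r),r).\]
Twists commute with one another, and constant functions give rotations. We write $a=\tau_{1/2}$.

Let $\delta_0$ be a homeomorphism of $\R$ that is the identity outside $(-1,1)$ and satisfies $\delta_0(r)>r$ inside. Put $\delta=\delta_0^2$, and let
\[d_0(\theta,r)=(\theta,\delta_0(r)),\qquad d=d_0^2.\]
We define {\em levels} indexed by $J=\Z\cup\{\infty\}$, setting $r_k=\delta^k(0)$ for $k\in\Z$, and $r_\infty=2$.

Choose a continuous function $e_0:\R\to[0,1]$ that equals $1$ near $0$ and is supported in a small interval disjoint from its image under $\delta$. Put $e_k=e_0\circ\delta^{-k}$. Choose $e_\infty$ similarly, equal to $1$ near $2$ and supported in $[3/2,5/2]$. The $e_j$ have disjoint supports, and
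\[w=\sum_{k\in\Z}(-1)^k\,2^{-|k|}\,e_k\]
is continuous. Let $V$ be the $\Q$-vector space spanned by $1$, $w$ and the $e_j$. Near each level, every $\varphi\in V$ is constant, with rational value. We write $t_j=\tau_{e_j}$, so that $dt_kd^{-1}=t_{k+1}$ and $d$ commutes with $t_\infty$.

Finally, let $b_0$ be a homeomorphism of order six with $b_0^3(\theta,r)=(-\theta,-r)$. Put $b_k=d^kb_0d^{-k}$, and let $b_\infty$ be the conjugate of $b_0$ by $(\theta,r)\mapsto(\theta,r+2)$. For each $j\in J$, the two fixed points of $b_j$ lie on the circle $r=r_j$, and $\langle a,b_j^3\rangle\cong(\Z/2\Z)^2$.

We can now choose a countable group $\Gamma<\Homeo(\Sp^2)$ with the following properties:
\begin{enumerate}
\item[(P1)] $\Gamma$ contains $d_0$, all $b_j$, all $\tau_\varphi$ with $\varphi\in V$, and a copy of the alternating group $A_5$.
\item[(P2)] If $u$ is $a$ or some $b_j^3$, then $u=[x^2,y^2]$ for some $x,y\in\Gamma$ that commute with $u$.
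\item[(P3)] If $\varphi\in V$ and $\varphi(r_j)=0$, then $\tau_\varphi$ is a product of elements of $\Gamma$, each commuting with $b_j^2$ or $b_j^3$. The same holds for $d_0$, with $j=\infty$.
\end{enumerate}
For (P2) with $u=a$, take $x(\theta,r)=(\theta,r+1)$ and $y(\theta,r)=(\theta+r/8,r)$. This is a variant of Bestvina's example, described in \cite{Cplanar}. The other involutions are conjugate to $a$ in $\Homeo(\Sp^2)$. For (P3), note that $\tau_\varphi$ is the product of two twists supported in closed disks that miss the circle $r=r_j$, and that $d_0$ is supported in a closed disk that misses the circle $r=2$. So Lemma \ref{lem:central} provides the required factors. In all, only countably many generators are needed.

\subsection{The obstruction}
We are now ready for the proof.

\begin{proof}[Proof of Theorem \ref{thm:noembed}]
By Calegari--Freedman \cite[Theorem C]{CF}, every countable set of homeomorphisms of $\Sp^2$ lies in a finitely generated group of homeomorphisms, which we may replace by its orientation-preserving subgroup. So it suffices to show that the group $\Gamma$ above does not embed. Suppose, for a contradiction, that $\Gamma$ is a subgroup of $\Mod(M)$, where $M=S-E$ has finite genus. From now on we regard the elements of $\Gamma$ as mapping classes of $M$.

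Since $\Gamma$ has elements of every finite order, $M$ has infinite type. By Theorem \ref{thm:nielsen} and the remarks following it, $S$ has genus at most one. As $\Gamma$ contains $A_5$, we conclude that $S=\Sp^2$.

By (P2) and Lemma \ref{lem:poles}, each of $a$ and $b_j^3$ fixes exactly two ends. A finite cyclic subgroup of $\Gamma$ is realised by rotations of $S$, so all its non-trivial elements fix the same ends. Let $p_\pm$ be the ends fixed by $a$, and thus by every non-trivial rotation $\tau_s$ with $s\in\Q$. The elements $d$ and $\tau_\varphi$ are squares of elements that commute with $a$, so they fix both $p_+$ and $p_-$.

Let $x_0$ and $x_\infty$ be ends fixed by $b_0$ and $b_\infty$, respectively. Put $x_k=d^kx_0$, which is fixed by $b_k$.

\medskip

\noindent{\bf Claim 1.} {\em The ends $p_\pm$ and $\tau_sx_j$, for $s\in\Q/\Z$ and $j\in J$, are all distinct. Moreover $dx_\infty=x_\infty$, and
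\[\tau_\varphi x_j=\tau_{\varphi(r_j)}x_j\qquad\text{for all }\varphi\in V,\ j\in J.\]}

\begin{proof}[Proof of Claim 1]
Any element that commutes with $b_j^2$ or $b_j^3$ permutes the two ends fixed by $b_j$. If $\varphi(r_j)=0$, then (P3) shows that $\tau_{\varphi/2}$ permutes them, so $\tau_\varphi$ fixes $x_j$. Applying this to $\varphi-\varphi(r_j)$ gives the formula. Likewise $d=d_0^2$ fixes $x_\infty$.

The group $\langle a,b_j^3\rangle$ is realised by a non-cyclic subgroup of ${\rm SO}(3)$, which has no fixed point. Hence $x_j\ne p_\pm$, and $\Q/\Z$ acts freely on the orbit of $x_j$. These orbits are disjoint for different $j$, because $\tau_{e_j/2}$ moves every point of the $j$-th orbit and fixes the others pointwise.
\end{proof}

Each $x_j$ is thus periodic under every $\tau_\varphi$. We write $R_\varphi(i,j)$ for the number $R_{\tau_\varphi}(x_i,x_j)$ of Section \ref{sec:rot}, computed with respect to $p_\pm$.

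\medskip

\noindent{\bf Claim 2.} {\em There is an integer $\lambda\ne0$ such that, for all $\varphi\in V$ and $i,j\in J$,
\[R_\varphi(i,j)=\lambda\,\big(\varphi(r_i)-\varphi(r_j)\big).\]}

\begin{proof}[Proof of Claim 2]
Fix $i\neq j$. The map $\varphi\mapsto R_\varphi(i,j)$ is additive, hence $\Q$-linear. It vanishes on constants, which give elements of finite order. On the subspace $\{\varphi(r_i)=\varphi(r_j)=0\}$ it takes integer values, so it vanishes there too. Therefore the formula holds with the integer $\lambda_{ij}=R_{e_i}(i,j)$ in place of $\lambda$. For distinct $i,j,l$, evaluate the identity $R_\varphi(i,j)+R_\varphi(j,l)=R_\varphi(i,l)$ at $e_i$ and at $e_l$. This gives $\lambda_{ij}=\lambda_{il}=\lambda_{jl}$, so all the $\lambda_{ij}$ have a common value $\lambda$.

It remains to see that $\lambda\neq0$. Let $g=\tau_{e_0/2}$, so that $gx_0=ax_0$ and $gx_\infty=x_\infty$. Represent $a$ by an involution, and choose lifts with $\tilde a^2=T$ and $\tilde g\tilde x_0=\tilde a\tilde x_0$. The classes $g$ and $a$ commute, so on the preimage of $E-\{p_\pm\}$ we have $\tilde g\tilde a\tilde g^{-1}=T^s\tilde a$ for some $s\in\Z$. Squaring shows that $s=0$. Hence $\tilde g^2\tilde x_0=T\tilde x_0$, while $\tilde g^2\tilde x_\infty$ is the translate of $\tilde x_\infty$ by an even power of $T$. Thus $\lambda=R_{g^2}(x_0,x_\infty)$ is odd.
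\end{proof}

Next, we recover the order of the levels. For a finite set $I\subset J$ with at least two elements, and $n\ge1$, let
\[F=F(I,n)=\{p_\pm\}\cup\{\tau_sx_j:\ j\in I,\ s\in\tfrac1n\Z\}.\]
The twists $t_j$, for $j\in I$, fix $F$ pointwise and generate an abelian subgroup $A<\Mod(\Sp^2-F)$. Let $\sigma$ and $A_0$ be given by Theorem \ref{thm:blm}. Those curves of $\sigma$ that separate $p_+$ from $p_-$ are nested. They cut the sphere into pieces that we call {\em slabs}, and which we number from $p_+$ to $p_-$. Let $\nu(j)$ be the number of the slab containing $x_j$. Any $\tau_\varphi$ that preserves $F$ centralises $A$ and fixes $p_\pm$, so it preserves every slab. In particular, all the points $\tau_sx_j\in F$ lie in the slab of $x_j$.

\medskip

\noindent{\bf Claim 3.} {\em No slab contains $x_j$ for three different indices $j\in I$.}

\begin{proof}[Proof of Claim 3]
Suppose that $x_i,x_j,x_l$ lie in a slab $Y$. Each curve of $\sigma$ in the interior of $Y$ bounds a disk that misses $p_\pm$. Removing these disks from $Y$ leaves a single component $Y^\circ$ of the complement of $\sigma$.

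If $t\in A_0$ is trivial in the mapping class group of $Y^\circ$, it has a representative that is the identity on $Y^\circ$ away from the boundary of $Y$. A suitable lift is the identity on the preimage of this set. It preserves each lift of each removed disk, and hence fixes every lift of $x_i$, $x_j$ and $x_l$. Consequently, the homomorphism
\[A_0\to\Z^2,\qquad t\mapsto\big(R_t(x_i,x_l),\,R_t(x_j,x_l)\big)\]
factors through a cyclic group. However, by Claim 2 its extension to $A$ sends $t_i$ to $(\lambda,0)$ and $t_j$ to $(0,\lambda)$. This is a contradiction.
\end{proof}

\noindent{\bf Claim 4.} {\em After possibly exchanging $p_+$ and $p_-$, there is $\epsilon=\pm1$ with the following property. For all $m,n\ge1$, the slabs associated to $I=\{0,\epsilon,\dots,m\epsilon,\infty\}$ and $n$ satisfy
\[\nu(0)\le\nu(\epsilon)\le\dots\le\nu(m\epsilon)\le\nu(\infty).\]}

\begin{proof}[Proof of Claim 4]
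For $i\ne j$, consider the four-punctured sphere $\Sp^2-\{p_\pm,x_i,x_j\}$. Write $i\prec j$ if, on this surface, $t_i$ and $t_j$ preserve a common curve that separates $\{p_+,x_i\}$ from $\{x_j,p_-\}$. By Claim 2, $t_i$ is a non-trivial pure mapping class of this surface, so it preserves at most one curve. Hence $i\prec j$ and $j\prec i$ cannot both hold. The relation $\prec$ has two further properties:
\begin{enumerate}
\item if $\nu(i)<\nu(j)$ for some choice of $I$ and $n$, then $i\prec j$;
\item $i\prec j$ if and only if $i+1\prec j+1$, where $\infty+1=\infty$.
\end{enumerate}
The first follows by forgetting punctures, and the second by conjugating by $d$.

Apply Claim 3 with $I=\{0,1,2,\infty\}$. By (1), one of the pairs $\{0,1\}$, $\{1,2\}$ is comparable, and so is one of the pairs $\{0,\infty\}$, $\{1,\infty\}$. By (2), after possibly exchanging $p_+$ and $p_-$, we have $k\prec\infty$ for all $k\in\Z$. Similarly, there is $\epsilon=\pm1$ with $k\prec k+\epsilon$ for all $k\in\Z$. A failure of one of the stated inequalities would give the opposite relation, by (1).
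\end{proof}

We can now finish the proof. Let $f=\tau_w$. Since $E$ is totally disconnected, there is a simple closed curve $c\subset M$ that separates $\{x_0,x_\infty\}$ from $\{ax_0,ax_\infty\}$. Fix an integer $L$ larger than the intersection number of $c$ and $f(c)$ in $M$.

Take $m=3L+2$, $n=2^m$ and $I=\{0,\epsilon,\dots,m\epsilon,\infty\}$. By Claim 1, $f$ preserves $F=F(I,n)$ and fixes $x_\infty$. By Claim 2,
\begin{equation}\label{eq:signs}
R_f(x_{k\epsilon},x_\infty)=\lambda\,(-1)^k\,2^{-k},\qquad 0\le k\le m.
\end{equation}
Claims 3 and 4 give $\nu(k\epsilon)<\nu((k+2)\epsilon)$ for $0\le k\le m-2$. For $l=1,\dots,L$, let $Y_l$ be the union of the slabs numbered from $\nu((3l-1)\epsilon)$ to $\nu(3l\epsilon)$. These are $f$-invariant annuli with disjoint interiors, and each lies strictly between the slab of $x_0$ and the slab of $x_\infty$.

By \eqref{eq:signs}, the annuli $Y_l$ satisfy hypothesis (1) of Lemma \ref{lem:cross}, with $z=x_\infty$. One component of $\Sp^2-Y_l$ contains $x_0$ and $ax_0$, and the other contains $x_\infty$ and $ax_\infty$, so hypothesis (2) holds as well. Therefore $i(c,f(c))\ge L$ in $\Sp^2-F$. But $M\subset\Sp^2-F$, and filling in ends does not increase intersection numbers. This contradicts the choice of $L$, and proves the theorem.
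\end{proof}

\begin{remark}
The group $\Homeo(\Sp^2)$ is simple \cite{Anderson,Fisher}, so $\Gamma$ lies in a countable simple subgroup. Every homomorphism from that subgroup to the mapping class group of a surface of finite genus is trivial.
\end{remark}

We close with some questions. The spiral used in (P2) is not differentiable at the poles, so our methods leave a gap between the two main theorems.

\begin{question}
Does every countable group of orientation-preserving $C^\infty$ diffeomorphisms of $S$ embed in $\Mod(S-K)$? If $S$ has positive genus, does every countable subgroup of $\Homeo(S)$?
\end{question}

Corollary \ref{cor:examples} shows that the next question is at least as hard as the corresponding problems in dynamics. For instance, a positive answer to its second half would solve the Burnside problem for homeomorphisms of the sphere.

\begin{question}
Let $M$ have finite genus. Is every homomorphism to $\Mod(M)$ from a finite-index subgroup of ${\rm SL}_n(\Z)$, with $n\ge4$, of finite image? Is every finitely generated torsion subgroup of $\Mod(M)$ finite?
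\end{question}

\begin{thebibliography}{99}

\bibitem{ACCL} S. Afton, D. Calegari, L. Chen, R. A. Lyman, {\em Nielsen realization for infinite-type surfaces}. Proc. Amer. Math. Soc. 149 (2021).

\bibitem{Anderson} R. D. Anderson, {\em The algebraic simplicity of certain groups of homeomorphisms}. Amer. J. Math. 80 (1958).

\bibitem{APV} T. Aougab, P. Patel, N. G. Vlamis, {\em Isometry groups of infinite-genus hyperbolic surfaces}. Math. Ann. 381 (2021).

\bibitem{AFP} J. Aramayona, A. Fossas, H. Parlier, {\em Arc and curve graphs for infinite-type surfaces}. Proc. Amer. Math. Soc. 145 (2017).

\bibitem{AV} J. Aramayona, F. Valdez, {\em On the geometry of graphs associated to infinite-type surfaces}. Math. Z. 289 (2018).

\bibitem{Bavard} J. Bavard, {\em Hyperbolicit\'e du graphe des rayons et quasi-morphismes sur un gros groupe modulaire}. Geom. Topol. 20 (2016).

\bibitem{BDR} J. Bavard, S. Dowdall, K. Rafi, {\em Isomorphisms between big mapping class groups}. Int. Math. Res. Not. (2020).

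\bibitem{BLM} J. Birman, A. Lubotzky, J. McCarthy, {\em Abelian and solvable subgroups of the mapping class group}. Duke Math. J. 50 (1983).

\bibitem{BHW} J. Bowden, S. Hensel, R. Webb, {\em Quasi-morphisms on surface diffeomorphism groups}. J. Amer. Math. Soc. 35 (2022). Numbering as in arXiv:1909.07164.

\bibitem{Cplanar} D. Calegari, {\em Circular groups, planar groups, and the Euler class}. Geom. Topol. Monogr. 7 (2004).

\bibitem{Cblog} D. Calegari, {\em Big mapping class groups and dynamics}. Blog post, Geometry and the imagination (2009).

\bibitem{CC} D. Calegari, L. Chen, {\em Big mapping class groups and rigidity of the simple circle}. Ergodic Theory Dynam. Systems 41 (2021).

\bibitem{CF} D. Calegari, M. H. Freedman, {\em Distortion in transformation groups}. Geom. Topol. 10 (2006).

\bibitem{CaCo} J. Cantwell, L. Conlon, {\em Hyperbolic geometry and homeomorphisms of surfaces}. Geom. Dedicata 177 (2015).

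\bibitem{CH} L. Chen, Y. M. He, {\em Non-realizability of some big mapping class groups}. arXiv:2111.08583.

\bibitem{CM} L. Chen, K. Mann, {\em There are no exotic actions of diffeomorphism groups on 1-manifolds}. Groups Geom. Dyn. 17 (2023).

\bibitem{CS} L. Chen, N. Salter, {\em Global fixed points of mapping class group actions and a theorem of Markovic}. J. Topol. 15 (2022).

\bibitem{FM} B. Farb, D. Margalit, {\em A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem{FaMa} B. Farb, H. Masur, {\em Superrigidity and mapping class groups}. Topology 37 (1998).

\bibitem{Fisher} G. M. Fisher, {\em On the group of all homeomorphisms of a manifold}. Trans. Amer. Math. Soc. 97 (1960).

\bibitem{HMV} J. Hern\'andez Hern\'andez, I. Morales, F. Valdez, {\em Isomorphisms between curve graphs of infinite-type surfaces are geometric}. Rocky Mountain J. Math. 48 (2018).

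\bibitem{Ivanov} N. V. Ivanov, {\em Subgroups of Teichm\"uller modular groups}. Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{KM} V. Kaimanovich, H. Masur, {\em The Poisson boundary of the mapping class group}. Invent. Math. 125 (1996).

\bibitem{Moise} E. Moise, {\em Geometric topology in dimensions 2 and 3}. Springer, 1977.

\bibitem{Rasmussen} A. J. Rasmussen, {\em Uniform hyperbolicity of the graphs of nonseparating curves via bicorn curves}. Proc. Amer. Math. Soc. 148 (2020).

\bibitem{Richards} I. Richards, {\em On the classification of noncompact surfaces}. Trans. Amer. Math. Soc. 106 (1963).

\bibitem{Witte} D. Witte, {\em Arithmetic groups of higher $\Q$-rank cannot act on 1-manifolds}. Proc. Amer. Math. Soc. 122 (1994).

\end{thebibliography}

\end{document}
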